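\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\QPol}{QPol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gp}{gp}
\DeclareMathOperator{\Lat}{L}
\DeclareMathOperator{\Newt}{N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\step}[1]{\par\medskip\noindent\emph{Step #1.}\ }

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

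\title{Polytopal Picard groups of commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruns and Gubeladze proved that the polytopal Picard group of an algebraically
closed field is trivial, and asked what it is for a general commutative ring.
In Section 2 we show that it is always trivial. This follows from a description
of the full functors between the categories of polytopal algebras over two
rings, in which no linearity or algebraicity is assumed: such a functor is
either constant or the extension of scalars along a surjective ring
homomorphism. The ordinary Picard group is recovered once retracts or Zariski
forms of polytopal algebras are admitted. Section 3 contains the facts on
points and retractions on which the proof rests. In Section 4 we characterize
all extensions of scalars: they are exactly the essentially surjective functors
that do not annihilate the polynomial ring in one variable.
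\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the functors between the \emph{polytopal linear categories}
$\Pol(R)$ of Bruns and Gubeladze \cite{BG1,BG2,BG3}, where $R$ runs through all
commutative rings.

Let $P\subset\RR^d$ be a lattice polytope, $\Lat_P=P\cap\ZZ^d$, and
$S_P\subset\ZZ^{d+1}$ the monoid generated by the vectors $(x,1)$,
$x\in\Lat_P$. The monoid ring $R[P]=R[S_P]$ is graded by the last coordinate.
The graded algebras isomorphic to some $R[P]$ are called \emph{polytopal}, and
with their graded $R$-algebra homomorphisms they form the category $\Pol(R)$.
The empty polytope gives the zero object $R$. The unit simplices $\Delta_n$ give
the polynomial rings, so that $\Pol(R)$ extends the category of free
$R$-modules of finite rank. A ring homomorphism $\sigma:R\to R'$ induces the
extension of scalars $\sigma_*:\Pol(R)\to\Pol(R')$.

The hom-sets of $\Pol(R)$ are the $R$-points of affine schemes on which the
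multiplicative group acts. In \cite[Section 2]{BG3} the \emph{polytopal Picard
group} $\Pic^{\Pol}(R)$ is defined as the group of isomorphism classes of the
autoequivalences that respect both structures. It is proved there that
$\Pic^{\Pol}(k)=0$ for an algebraically closed field $k$, and the extension to
all fields is indicated. The proof depends on the structure theorem of
\cite{BG1} for the graded automorphism groups over fields. For general rings
the authors ask whether $\Pic^{\Pol}(R)$ is the ordinary Picard group, and they
express the expectation that it is trivial. Later work on polytopal algebras
has dealt with their $K$-theory \cite{BG4} and with tame homomorphisms
\cite{Er}; we know of no progress on this question.

In Section 2 we prove that $\Pic^{\Pol}(R)=0$ for every commutative ring $R$
(Theorem \ref{pic}). In fact the scheme structure, the equivariance and the
invertibility of the functor can all be dispensed with. Every full functor
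$\Pol(R)\to\Pol(R')$ between the abstract categories is constant or isomorphic
to $\sigma_*$ for a unique surjection $\sigma$. In particular, $\Pol(R)$
determines $R$, and its group of autoequivalences is $\Aut(R)$. This is stronger
than the theorem of \cite{BG3} already for algebraically closed fields. The
result is proved for a larger class of algebras (Theorem \ref{full}), which
contains the polytopal counterparts of projective modules. For these the group
of autoequivalences is $\Pic(R)\rtimes\Aut(R)$.

Section 3 collects the auxiliary results and does not depend on the arguments of
Section 2. Its main point is Proposition \ref{vanish}, where the
Cayley--Hamilton theorem makes up for the missing addition of homomorphisms. In
Section 4 we replace fullness by essential surjectivity. An essentially
surjective functor $F:\Pol(R)\to\Pol(R')$ with $F(R[t])\neq R'$ is isomorphic to
$\sigma_*$ for a unique ring homomorphism $\sigma$, and every $\sigma$ occurs
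(Theorem \ref{ess}). Neither of the two hypotheses can be omitted.

Descriptions of this type are known for the equivalences of several other
categories: see Clark and Bergman \cite{CB} and van Dobben de Bruyn \cite{vD}
for all algebras or schemes over a base, and Belov-Kanel and Lipyanski
\cite{BL} for polynomial rings. From \cite{BG3} we take three ideas: testing an
algebra by homomorphisms from and to $R[t]$, transporting quadratic relations
from one small polytope (there the unit square, here a segment), and describing
a homomorphism by the prime factors of its values. The two published theorems
on polytopal algebras that we use are stated as Theorem \ref{known}.

The rings $R$ and $R'$ are nonzero, commutative and unital, and functors are
covariant. Graded algebras have the ground ring as their degree $0$ component
and are generated in degree $1$, and their homomorphisms and retracts are
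graded. We identify a homomorphism $f:A\to B$ with the linear map $A_1\to B_1$
that determines it. Thus $rf$ is a homomorphism for every $r\in R$, whereas a
sum of homomorphisms is a linear map that need not be a homomorphism.

We put $T=R[t]$ and $T'=R'[t]$. For $a\in A_1$ the homomorphism $T\to A$,
$t\mapsto a$, is denoted by $\hat a$. A \emph{point} of $A$ is a homomorphism
$A\to T$, viewed as a linear form on $A_1$. The \emph{fibers} of $A$ are the
algebras $A/\mm A$ for the maximal ideals $\mm\subset R$.

Finally, $V_n=R[n\Delta_1]$ and $V'_n=R'[n\Delta_1]$ for $n\ge1$. The degree $d$
component of $V_n$ consists of the binary forms of degree $nd$ in $X,Y$. A form
$h$ of degree $e$ defines the homomorphism $\mu_h:V_n\to V_{n+e}$ that is
multiplication by $h$ in degree $1$. The points $u_{10},u_{01},u_{11}$ of $V_n$
are the evaluations at $(1,0)$, $(0,1)$, $(1,1)$.

\section{Polytopal Picard groups}

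The $R$-linear autoequivalences of the category of finitely generated projective
$R$-modules are the tensor products with invertible modules (see
\cite[Ch.~II]{Ba}). Only the trivial one preserves the free modules. We will see
that polytopal algebras behave like free modules, and their retracts like
projective modules.

Let us first recall the definition from \cite[Section 2]{BG3}. For lattice
polytopes $P,Q$ the functor $\Lambda\mapsto\Hom(\Lambda[P],\Lambda[Q])$ on
commutative $R$-algebras is represented by a closed subscheme of an affine space
of matrices. In this way $\Pol(R)$ is enriched over affine $R$-schemes. The
group $\Pic^{\Pol}(R)$ consists of the isomorphism classes of the enriched
autoequivalences that commute with the scalar action of $\mathbb G_m$ on the
hom-schemes.

\begin{theorem}\label{pic}
For every ring $R$, every enriched autoequivalence of $\Pol(R)$ is isomorphic to
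the identity as an enriched functor. In particular, $\Pic^{\Pol}(R)=0$.
\end{theorem}

We deduce this from a theorem on abstract functors. Call a graded $R$-algebra
$A$ \emph{quasi-polytopal} if there are $s_1,\dots,s_m\in R$ generating the unit
ideal such that each $A_{s_i}$ is a retract of a polytopal $R_{s_i}$-algebra.
These algebras form the category $\QPol(R)$. They are finitely presented and
their homogeneous components are finitely generated projective modules, since
both properties are Zariski local and pass to retracts. The class is stable
under extension of scalars, and all fibers are domains. By projectivity, a
surjection in $\QPol(R)$ that is injective on all fibers is an isomorphism.

A full subcategory $\cC\subset\QPol(R)$ is \emph{admissible} if it contains
$\Pol(R)$ and is closed under tensor products. The algebra $R[P]\otimes R[Q]$
belongs to the join of $P$ and $Q$. Therefore $\Pol(R)$ is admissible, and so
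are the following categories:
\begin{itemize}
\item[(i)] the retracts of polytopal $R$-algebras,
\item[(ii)] the algebras that are polytopal Zariski locally on the base,
\item[(iii)] $\QPol(R)$ itself.
\end{itemize}

Let $\cL$ be a finitely generated projective $R'$-module of rank at most $1$ at
every prime. Then $\End(\cL)=R'/\Ann\cL$ is a direct factor of $R'$, possibly
zero. A ring homomorphism $\sigma:R\to\End(\cL)$ defines a functor
$$
\Phi_{\cL,\sigma}:\QPol(R)\to\QPol(R'),\qquad
A\mapsto R'\oplus\bigoplus_{n\ge1}\cL^{\otimes n}\otimes_RA_n .
$$
For $\cL=R'$ this is $\sigma_*$. If $R=R'$, $\sigma$ is the identity and $\cL$ is
invertible, we call it the \emph{twist} by $\cL$. Twists are autoequivalences.

\begin{theorem}\label{full}
Let $\cC\subset\QPol(R)$ be admissible and $F:\cC\to\QPol(R')$ a full functor.
Then $F\cong\Phi_{\cL,\sigma}|_{\cC}$ for a module $\cL$ as above and a
surjective ring homomorphism $\sigma:R\to\End(\cL)$. The isomorphism class of
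$\cL$ and the homomorphism $\sigma$ are determined by $F$.
\end{theorem}

\begin{corollary}\label{cor}
\leavevmode
\begin{itemize}
\item[(a)] A full functor $\Pol(R)\to\Pol(R')$ is either constant with value $R'$
or isomorphic to $\sigma_*$ for a unique surjection $\sigma:R\to R'$.
\item[(b)] Every fully faithful functor $\Pol(R)\to\Pol(R')$ is an equivalence,
and the isomorphism classes of equivalences correspond bijectively to the ring
isomorphisms $R\to R'$.
\item[(c)] For each of the categories {\rm(i)}, {\rm(ii)}, {\rm(iii)} the group of
isomorphism classes of autoequivalences is $\Pic(R)\rtimes\Aut(R)$. The subgroup
$\Pic(R)$ consists of the $F$ with $F(rf)=rF(f)$ for all $r\in R$ and all $f$.
\end{itemize}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor}]
In (a) the module $\cL\cong F(T)_1$ is free, so it is $0$ or $R'$. If $F$ is
faithful, then $\sigma$ is injective, because it is the map that $F$ induces on
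$\End(T)=R$. This gives (b).

For an autoequivalence $F$ in (c), the algebra $T$ is isomorphic to a value of
$F$. Hence $\cL$ is invertible, and $\sigma$ is an automorphism as before.
Conversely, the three categories are stable under $\sigma_*$ for
$\sigma\in\Aut(R)$, and under twists. Only the twists in (i) need a comment: if
$\cL$ is a direct summand of $R^m$, then the twist of $R[P]$ is a retract of
$R[\Delta_{m-1}\times P]$. The group law is given by
$\Phi_{\cL,\sigma}\Phi_{\mathcal K,\tau}\cong
\Phi_{\cL\otimes\sigma_*\mathcal K,\,\sigma\tau}$, and the last assertion follows
from $F(rf)=\sigma(r)F(f)$.
\end{proof}

One part of the proof of Theorem \ref{full} will be needed again in Section 4,
and we treat it first. Call a functor $F:\cC\to\QPol(R')$ on an admissible
category \emph{normalized} if $F(R)=R'$ and $F(T)=T'$. Such a functor determines
maps of sets $\eta:A_1\to F(A)_1$ and $\sigma:R\to R'$ by
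$$
\eta(a)=F(\hat a)(t),\qquad \eta(rt)=\sigma(r)t .
$$
For every homomorphism $f$ and every point $u$ we have
\begin{equation}\label{eta}
F(f)(\eta(a))=\eta(f(a)),\quad \eta(ra)=\sigma(r)\eta(a),\quad
F(u)(\eta(a))=\sigma(u(a)).
\end{equation}
Indeed, the first equation comes from $\widehat{f(a)}=f\hat a$, and the others are
special cases of it. Since $F(R)=R'$, zero homomorphisms are preserved. Thus
$\eta(0)=0$, and $\sigma$ is multiplicative with $\sigma(0)=0$ and $\sigma(1)=1$.

\medskip
\noindent\emph{Observation.} In every fiber of $F(V_n)$ the elements $\eta(X^n)$,
$\eta(Y^n)$ and, if $n\ge2$, $\eta(X^{n-1}Y)$ are linearly independent. The linear
forms $F(u_{10})$ and $F(u_{01})$ are also independent on every fiber. In fact,
by \eqref{eta} the map $(F(u_{10}),F(u_{01}),F(u_{11}))$ sends the three elements
to $(1,0,1)$, $(0,1,1)$ and $(0,0,1)$.
\medskip

A normalized functor is \emph{additive} if all the maps $\eta$ are additive. Then
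$\sigma$ is a ring homomorphism, and we write $A'=\sigma_*A$. The maps $\eta$
induce homomorphisms of $R'$-algebras
$$
\theta_A:\Sym(A'_1)\to F(A),
$$
natural in $A$. Put $J_A=\Ker\theta_A$ and $I_A=\Ker(\Sym(A'_1)\to A')$. For
$f:A\to B$ the induced map $\tilde f:\Sym(A'_1)\to\Sym(B'_1)$ satisfies
\begin{equation}\label{transport}
\tilde f(J_A)\subset J_B,\qquad \tilde f(I_A)\subset I_B .
\end{equation}
If every $\theta_A$ is surjective and $J_A=I_A$, then $\theta$ induces an
isomorphism $\sigma_*\cong F$.

\begin{proposition}\label{conic}
Let $F$ be normalized and additive. Suppose that all $\theta_{V_n}$ are
surjective and that the fibers of $F(V_2)$ have Krull dimension at most $2$. Then
$J_{V_n}=I_{V_n}$ for all $n$, and $J_A\subset I_A$ for all $A$.
\end{proposition}

\begin{proof}
We begin with $V_2$. Denote the basis $X^2,XY,Y^2$ by $x,y,z$, and let $K$ be the
degree $2$ component of $J_{V_2}\subset R'[x,y,z]$. Since $F(V_2)_2$ is
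projective, $K$ is a direct summand of $R'[x,y,z]_2$. By the Observation, each
fiber of $F(V_2)$ has a three-dimensional degree $1$ component. By Theorem
\ref{known}(a) it becomes isomorphic to $\bar k[2\Delta_1]$ over the algebraic
closure $\bar k$ of the residue field. Hence $K$ is projective of rank $1$, and
each $K/\mm K$ is spanned by an irreducible quadratic form.

As $J_T=0$, \eqref{transport} applied to $u_{10},u_{01},u_{11}$ shows that the
elements of $K$ vanish at $(1,0,0)$, $(0,0,1)$ and $(1,1,1)$. So they have the
form
$$
g=c(xz-y^2)+ay(x-y)+by(z-y).
$$
By irreducibility the linear map $K\to R'$, $g\mapsto c$, is nonzero modulo every
maximal ideal. Hence it is bijective. Let $g$ be the generator of $K$ with $c=1$.

By \eqref{transport}, $K$ is stable under the automorphisms of $V_2$. The
exchange of $X$ and $Y$ exchanges $x$ and $z$ and does not change $c$, so $a=b$.
The involution $X\mapsto X$, $Y\mapsto X-Y$ acts by
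$$
x\mapsto x,\qquad y\mapsto x-y,\qquad z\mapsto x-2y+z,
$$
and it sends $g=xz-y^2+ay(x-2y+z)$ to $xz-y^2+a(x-y)z$. This is again a generator
of $K$, and it has no term $xy$. Therefore $a=0$, that is, $xz-y^2\in J_{V_2}$.

Now let $n\ge2$ and $x_i=X^{n-i}Y^i$. Apply \eqref{transport} to
$\mu_h:V_2\to V_n$, where $h$ is a monomial or a sum of two monomials. It follows
that $J_{V_n}$ contains
\begin{equation}\label{quadrics}
x_ix_{i+2}-x_{i+1}^2\qquad\text{and}\qquad
x_ix_{j+2}-2x_{i+1}x_{j+1}+x_{i+2}x_j
\end{equation}
for $0\le i,j\le n-2$. Fix $s$, and put $p_i=x_ix_{s-i}$ whenever both indices
lie in $[0,n]$. By the second family in \eqref{quadrics}, all differences
$p_{i+1}-p_i$ are congruent modulo $J_{V_n}$. If there are any, then one of them
lies in $J_{V_n}$: take $i=(s-1)/2$ for odd $s$ and $i=s/2-1$ for even $s$. So
$J_{V_n}$ contains all binomials $p_i-p_j$. As $s$ varies, these are the usual
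generators of the ideal $I_{V_n}$ of the rational normal curve. Thus
$I_{V_n}\subset J_{V_n}$, and this holds for $n=1$ too, since $I_{V_1}=0$.

We obtain surjections $V'_n\to F(V_n)$. They are injective on all fibers by the
Observation and Lemma \ref{curve}. Hence $J_{V_n}=I_{V_n}$.

Finally, let $g\in J_A$ be homogeneous. For every $\gamma:A\to V_n$ we have
$\tilde\gamma(g)\in J_{V_n}=I_{V_n}$, so $\sigma_*\gamma$ annihilates the class of
$g$ in $A'$. By Lemma \ref{local}(b) this class is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
The uniqueness is clear: $\cL\cong F(T)_1$, and $\sigma(r)$ is the scalar by which
$F(r1_T)$ acts on this module.

\step{1} We claim that $F(R)=R'$ and $F(T)=\Sym(\cL)$ with $\cL$ projective of
rank at most $1$.

Since $F$ is full, $F(R)$ has only one endomorphism. So the identity of $F(R)_1$
is zero, and $F(R)=R'$.

For the same reason the monoid $\End(F(T))$ is commutative. Suppose that a fiber
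$C$ of $F(T)$ has $\dim C_1\ge2$. By Lemma \ref{local}(c) it has a nonzero point
$u$. Choose nonzero $a,b\in C_1$ with $u(a)=1$ and $u(b)=0$. The endomorphisms
$\hat au$ and $\hat bu$ of $C$ do not commute, as one sees by evaluating at $a$.
They lift to $F(T)$, again by Lemma \ref{local}(c), a contradiction. Thus
$\cL=F(T)_1$ has rank at most $1$. The surjection $\Sym(\cL)\to F(T)$ is injective
on all fibers, because the fibers of $F(T)$ are domains. So it is an isomorphism.

\step{2} We reduce the theorem to normalized functors.

Let $\mm\subset R'$ be a maximal ideal with $\cL/\mm\cL=0$, and put
$M(A)=F(A)_1/\mm F(A)_1$. Then $M(T)=0$, and we claim that $M(A)=0$ for all $A$.
Otherwise Lemma \ref{local}(c) gives a point $u$ of $F(A)$ whose reduction has the
value $1$ on some $b\in M(A)$. Let $\iota_1,\iota_2:A\to A\otimes A$ be the
canonical maps, and let $v\in F(A\otimes A)_1$ represent
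$M(\iota_1)b+M(\iota_2)b$. By fullness $\hat vu=F(g)$ for some
$g:A\to A\otimes A$, and then
$$
M(g)b=M(\iota_1)b+M(\iota_2)b .
$$
Proposition \ref{vanish} yields $b=0$, a contradiction.

Write $R'=R^{(1)}\times R^{(0)}$, where $\cL$ has rank $i$ over $R^{(i)}$. By the
claim and Nakayama's lemma, $R^{(0)}\otimes_{R'}F(A)=R^{(0)}$ for all $A$. If
$R^{(1)}=0$, we are done. Otherwise it suffices to treat the functor
$R^{(1)}\otimes_{R'}F$, which is again full. So we may assume that $\cL$ is
invertible. After composing $F$ with the twist by $\cL^{-1}$ and passing to an
isomorphic functor, we may assume that $F$ is normalized. We have to show that
$F\cong\sigma_*$. Note that $\sigma$ and all the maps $\eta$ are surjective, by
fullness.

\step{3} The functor $F$ is additive.

In $F(V_1)$ we have $\eta(X)+\eta(Y)=\eta(pX+qY)$ for some $p,q\in R$. Any two
elements $a,b\in A_1$ are the images of $X,Y$ under a homomorphism $V_1\to A$, so
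by \eqref{eta}
$$
\eta(a)+\eta(b)=\eta(pa+qb).
$$
The pairs $(t,0)$ and $(0,t)$ in $T$ give $\sigma(p)=\sigma(q)=1$. Therefore
$$
\eta(a)+\eta(b)=\eta(qa)+\eta(pb)=\eta(pq(a+b))=\eta(a+b).
$$
In particular, $\sigma$ is a ring homomorphism, and the $\theta_A$ are defined and
surjective.

\step{4} We show that $J_A\subset I_A$.

If a fiber of $F(V_2)$ had dimension $3$, it would be the polynomial ring in
$\eta(X^2),\eta(XY),\eta(Y^2)$, and it would have a point with the values $0,1,0$
on these elements. By Lemma \ref{local}(c) and fullness, this point is the
reduction of $F(u)$ for a point $u$ of $V_2$. In view of \eqref{eta} this
contradicts $u(X^2)u(Y^2)=u(XY)^2$. So Proposition \ref{conic} applies. It gives
$J_A\subset I_A$ for all $A$, as well as $J_{V_n}=I_{V_n}$ and $F(V_n)\cong V'_n$.

\step{5} It remains to show that $I_A\subset J_A$.

Let $g\in I_A$ be homogeneous. Every homomorphism $F(A)\to F(V_n)$ has the form
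$F(\gamma)$, and
$$
F(\gamma)(\theta_A(g))=\theta_{V_n}(\tilde\gamma(g))=0,
$$
since $\tilde\gamma(g)\in I_{V_n}=J_{V_n}$. Thus all homomorphisms $F(A)\to V'_n$
annihilate $\theta_A(g)$. Lemma \ref{local}(b), applied to the $R'$-algebra
$F(A)$, gives $\theta_A(g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pic}]
We regard the objects of $\Pol$ as indexed by polytopes. Let $F$ be an enriched
autoequivalence. For every nonzero $R$-algebra $\Lambda$, passing to
$\Lambda$-points gives an autoequivalence $F_\Lambda$ of $\Pol(\Lambda)$, and these
functors are compatible with extension of scalars. By Corollary \ref{cor} we have
$F(R)=R$ and $F(T)\cong T$. After replacing $F$ by an isomorphic enriched functor,
all $F_\Lambda$ are normalized. Steps 3--5 above then provide ring homomorphisms
$\sigma_\Lambda:\Lambda\to\Lambda$ and isomorphisms
$\theta^\Lambda:(\sigma_\Lambda)_*\to F_\Lambda$.

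The endomorphism scheme of $T$ is the affine line, and $F$ acts on it by a
polynomial $p=\sum e_iZ^i\in R[Z]$ that is invertible under composition. We have
$\sigma_\Lambda(\lambda)=p(\lambda)$. A known computation (compare
\cite[Lemma 3.6]{Gv}) gives $p=Z$. Namely, $e_1$ is a unit by the chain rule, and
the identity $p(Z_1Z_2)=p(Z_1)p(Z_2)$ in $\Lambda=R[Z_1,Z_2]$ yields $e_1^2=e_1$
and $e_1e_i=0$ for $i\neq1$.

So every $\sigma_\Lambda$ is the identity. The isomorphism
$\theta^\Lambda:\Lambda[P]\to F_\Lambda(\Lambda[P])$ is $\Lambda$-linear and sends
$x\in\Lat_P$ to $F_\Lambda(\hat x)(t)$. Hence it is obtained from $\theta^R$ by
extension of scalars. Thus $\theta^R$ is natural on $\Lambda$-points for all
$\Lambda$, and by Yoneda's lemma it is an isomorphism of enriched functors.
\end{proof}

\begin{remark}
Which surjections occur in Corollary \ref{cor}(a)? If $R'$ is a factorial domain,
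in particular a field, then all of them do, by Proposition \ref{lift}. For
instance, $\Pol(\ZZ)\to\Pol(\ZZ/p)$ is full for every prime $p$. The same
proposition shows that no other noetherian domain $R'$ has this property. For
general $R'$ we have no criterion in terms of $\sigma$ alone.
\end{remark}

\section{Points and retractions}

We first state the results that we take from the literature. Part (a) is
\cite[Theorem 2.2]{BG2}. Part (b) is Gubeladze's isomorphism theorem \cite{Gu}, in
the form in which it is used in \cite{BG2,BG3}.

\begin{theorem}\label{known}
Let $k$ be a field.
\begin{itemize}
\item[(a)] If $k$ is algebraically closed, then a retract of a polytopal
$k$-algebra that has Krull dimension at most $2$ is isomorphic to $k$, $k[t]$ or
some $k[n\Delta_1]$.
\item[(b)] If $k[P]\cong k[Q]$, then $S_P\cong S_Q$. Consequently $R[P]\cong R[Q]$
in $\Pol(R)$ for every ring $R$.
\end{itemize}
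\end{theorem}

\begin{lemma}\label{curve}
Let $k$ be a field and $C\in\QPol(k)$. A homomorphism $k[n\Delta_1]\to C$ that has
rank at least $2$ in degree $1$ is injective.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. If the kernel is nonzero, then the
image is a graded domain of dimension at most $1$, generated in degree $1$. Hence
it is $k$ or $k[t]$.
\end{proof}

Next we lift homomorphisms along a surjection of rings. The factorization of the
values is borrowed from \cite[Section 4]{BG3}. We write $\Newt(\phi)$ for the
Newton polytope of a Laurent polynomial $\phi$.

\begin{proposition}\label{lift}
\leavevmode
\begin{itemize}
\item[(a)] If $\sigma:R\to R'$ is surjective and $R'$ is a factorial domain, then
$\sigma_*:\Pol(R)\to\Pol(R')$ is full.
\item[(b)] If $R'$ is a noetherian domain that is not factorial, then there is a
surjection $\sigma:R\to R'$ for which $\sigma_*$ is not full.
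\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $Q\subset\RR^d$. A homomorphism $R'[P]\to R'[Q]$ is the same as a
homomorphism $\phi$ from $S_P$ to the multiplicative monoid of $R'[\ZZ^d]$ such that
$\Newt(\phi(x))\subset Q$ for $x\in\Lat_P$, and likewise over $R$. The set
$S=\{s:\phi(s)\ne0\}$ is a submonoid generated by a subset of $\Lat_P$, and its
complement is an ideal of $S_P$. We may assume that $S$ contains some
$x_0\in\Lat_P$. Since $R'[\ZZ^d]$ is factorial, we can write
$$
\phi(s)=\chi(s)Z^{m(s)}\prod_i\pi_i^{a_i(s)},\qquad s\in S,
$$
with finitely many pairwise non-associated primes $\pi_i$ and monoid homomorphisms
$\chi:S\to(R')^*$, $m:S\to\ZZ^d$ and $a_i:S\to\ZZ_+$.

Let $w_1,\dots,w_r$ be a basis of the degree $0$ subgroup of the group of
differences $\gp(S)$, and put $w_0=x_0-c(w_1+\dots+w_r)$. For a large integer $c$,
the monoid $S$ lies in the free monoid generated by the basis $w_0,\dots,w_r$ of
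$\gp(S)$. Extend $\chi$ to $\gp(S)$ and lift the elements $\chi(w_j)$ to $R$. This
gives a homomorphism $\chi^\circ$ from $S$ to the multiplicative monoid of $R$ that
lifts $\chi$. Lift each $\pi_i$ to $\pi_i^\circ\in R[\ZZ^d]$ with the same support,
and put
$$
\phi^\circ(s)=\chi^\circ(s)Z^{m(s)}\prod_i(\pi_i^\circ)^{a_i(s)}
$$
for $s\in S$, and $\phi^\circ(s)=0$ otherwise. Then $\phi^\circ$ is a monoid
homomorphism lifting $\phi$, and for $s\in S$
$$
\Newt(\phi^\circ(s))\subset m(s)+\sum_ia_i(s)\Newt(\pi_i)=\Newt(\phi(s)).
$$

(b) There are an irreducible $p\in R'$ and an equation $pq=ab$ in which $p$ divides
neither $a$ nor $b$. The four elements define a point of
$R'[\Delta_1\times\Delta_1]$. Let $R$ be a polynomial ring over $\ZZ$, possibly in
infinitely many variables, with a surjection $\sigma$ onto $R'$. Suppose that the
point lifts to a solution of $p^\circ q^\circ=a^\circ b^\circ$. Since $R$ is
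factorial, $p^\circ=p_1p_2$ with $p_1\mid a^\circ$ and $p_2\mid b^\circ$. One of the
$\sigma(p_i)$ is a unit, so $p$ divides $a$ or $b$, a contradiction.
\end{proof}

\begin{lemma}\label{local}
Let $A\in\QPol(R)$.
\begin{itemize}
\item[(a)] There are finitely many homomorphisms $\alpha_i:A\to R[P_i]$ and
$\beta_i:R[P_i]\to A$, and elements $r_i\in R$, such that
$\beta_i\alpha_i=r_i1_A$ and $\sum r_i=1$.
\item[(b)] For every ring homomorphism $\sigma:R\to R'$ and every nonzero
homogeneous $a\in\sigma_*A$ there are $n$ and $\gamma:A\to V_n$ with
$(\sigma_*\gamma)(a)\ne0$.
\item[(c)] Let $C$ be a fiber of $A$. Every point of $C$ lifts to a point of $A$,
and if $C_1\ne0$, then $C$ has a nonzero point.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $A_{s_i}$ be a retract of $R_{s_i}[P_i]$, where the $s_i$ generate the unit
ideal. The algebras $A$ and $R[P_i]$ have finitely many generators of degree $1$ and
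finitely many homogeneous relations. Hence, after multiplication by large powers of
$s_i$, the embedding and the retraction come from homomorphisms $\alpha_i,\beta_i$
over $R$ with $\beta_i\alpha_i=s_i^{e_i}1_A$ for some $e_i$. Write
$\sum c_is_i^{e_i}=1$ and replace $\beta_i$ by $c_i\beta_i$.

(b) Let $d=\deg a$; we may assume that $d>0$. The elements $r_i^d$ generate the
unit ideal, so $(\sigma_*\alpha_i)(a)\neq0$ for some $i$. Hence we may assume that
$A=R[P]$. Choose an integral linear form $\lambda$ that is injective on
$\Lat_{dP}$, and integers $c$ and $n\ge1$ with $0\le\lambda+c\le n$ on $P$. The
homomorphism
$$
\gamma(x)=X^{n-\lambda(x)-c}\,Y^{\lambda(x)+c},\qquad x\in\Lat_P,
$$
sends different monomials of degree $d$ to different monomials.

(c) Let $C=A/\mm A$ and $k=R/\mm$, and let $u$ be a point of $C$. Choose $i$ and
$r\in R$ with $rr_i\equiv1$ modulo $\mm$. By Proposition \ref{lift}(a) the point
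$u\circ(k\otimes\beta_i)$ of $k[P_i]$ lifts to a point $v$ of $R[P_i]$. Then
$rv\alpha_i$ lifts $u$.

If $C_1\neq0$, then by (b) there is $\gamma:C\to k[n\Delta_1]$ with
$\gamma(C_1)\ne0$. Let $Y^e$ be the highest power of $Y$ that divides all forms in
$\gamma(C_1)$. Then $a\mapsto(Y^{-e}\gamma(a))(1,0)$ is a nonzero point of $C$.
\end{proof}

The next result shows that a full functor cannot annihilate $T$ without
annihilating everything. The maps $\iota_i$ are the canonical embeddings of the
factors of a tensor power.

\begin{proposition}\label{vanish}
Let $\cC\subset\QPol(R)$ be admissible, and let $M$ be a functor from $\cC$ to
abelian groups with $M(T)=0$. Suppose that $b\in M(A)$ and $g:A\to A\otimes A$
satisfy
$$
M(g)b=M(\iota_1)b+M(\iota_2)b .
$$
Then $b=0$.
\end{proposition}

\begin{proof}
For a homomorphism $f:A\to B$ in $\cC$ put $[f]=M(f)b$. If $f$ factors through $T$,
in particular if $f=0$, then $[f]=0$. We must show that $[1_A]=0$.

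\step{1} In degree $1$ we have $g=\iota_1g_1+\iota_2g_2$, where the endomorphisms
$g_1,g_2$ of $A$ are the composites of $g$ with the two retractions
$A\otimes A\to A$. Two homomorphisms $f_1,f_2:A\to B$ define a homomorphism
$A\otimes A\to B$. Composing it with $g$, we see that $f_1g_1+f_2g_2$ is a
homomorphism and that
$$
[f_1g_1+f_2g_2]=[f_1]+[f_2].
$$
In particular, $[fg_1]=[fg_2]=[f]$. For homomorphisms $f_0,\dots,f_l:A\to B$ we have
$$
\sum_{j=0}^lf_jg_2g_1^j=\Bigl(\sum_{j=1}^lf_jg_2g_1^{j-1}\Bigr)g_1+f_0g_2 .
$$
By induction on $l$, the left hand side is a homomorphism and
\begin{equation}\label{words}
\Bigl[\sum_{j=0}^lf_jg_2g_1^j\Bigr]=\sum_{j=0}^l[f_j].
\end{equation}

\step{2} We claim that for every $m\ge1$ there is an endomorphism $s_m$ of $A$ with
the following property: for all homomorphisms $h_1,\dots,h_m:A\to B$, the linear map
$(h_1+\dots+h_m)s_m$ is a homomorphism, and
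\begin{equation}\label{sum}
[(h_1+\dots+h_m)s_m]=[h_1]+\dots+[h_m].
\end{equation}

By the Cayley--Hamilton theorem, the endomorphism $g_1$ of the finitely generated
module $A_1$ satisfies a monic equation of some degree $n\ge1$. Split the integers
$0,\dots,mn-1$ into $m$ blocks $D_1,\dots,D_m$ of $n$ consecutive integers. There
are then $c_j\in R$ such that, on $A_1$,
$$
g_1^{mn}=\sum_{j\in D_i}c_jg_1^j\qquad\text{for each } i=1,\dots,m .
$$
Put $s_m=g_2g_1^{mn}$. Then $h_is_m=\sum_{j\in D_i}(c_jh_i)g_2g_1^j$, and
\eqref{words} gives
$$
[h_i]=[h_is_m]=\sum_{j\in D_i}[c_jh_i].
$$
Since the blocks are disjoint, $\sum_ih_is_m$ is also of the form treated in Step 1.
So it is a homomorphism, and \eqref{words} gives \eqref{sum}.

As $[hs_m]=[h]$ for every homomorphism $h$, we obtain the following consequence:
\begin{equation}\label{add}
\text{if $h,h_1,\dots,h_m$ are homomorphisms and $h=\textstyle\sum h_i$, then }
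[h]=\textstyle\sum[h_i].
\end{equation}

\step{3} Let $f:A\to B=R[P]$ be a homomorphism. We show that $[f]=0$, and may assume
that $m=\#\Lat_P\ge1$. By Step 2 the linear map $(\iota_1+\dots+\iota_m)fs_m$ is a
homomorphism $A\to B^{\otimes m}$. Its image lies in the image of the embedding
$\delta$ of Lemma \ref{diag} below. Hence there is a homomorphism
$\psi:A\to\Sym(B_1)$ that agrees with $fs_m$ in degree $1$. The coordinate forms
$x^*$, $x\in\Lat_P$, are points of the polynomial ring $\Sym(B_1)$, and
$$
fs_m=\sum_{x\in\Lat_P}\hat x\,x^*\psi .
$$
Each summand is a homomorphism $A\to B$ that factors through $T$. By \eqref{add},
$[f]=[fs_m]=0$.

Finally, $1_A=\sum\beta_i\alpha_i$ by Lemma \ref{local}(a). Using \eqref{add} once
more, we get $[1_A]=\sum M(\beta_i)[\alpha_i]=0$.
\end{proof}

\begin{lemma}\label{diag}
Let $B=R[P]$ and $m=\#\Lat_P\ge1$. The homomorphism
$\delta:\Sym(B_1)\to B^{\otimes m}$ given by $\iota_1+\dots+\iota_m$ in degree $1$ is
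injective.
\end{lemma}

\begin{proof}
First let $R$ be an algebraically closed field. Since $B$ is reduced, no nonzero
element of $B_1$ vanishes at all points. So there are points $u_1,\dots,u_m$ that form
a basis of the dual space of $B_1$. The composite of $\delta$ with
$u_1\otimes\dots\otimes u_m:B^{\otimes m}\to R[t_1,\dots,t_m]$ is an isomorphism, and
$\delta$ is injective.

For arbitrary $R$, each homogeneous component of $\delta$ is given in the monomial
bases by an integer matrix that does not depend on $R$. By the first case this matrix
is injective modulo every prime. Hence it has a left inverse over $\ZZ$.
\end{proof}

\section{Essentially surjective functors}

An extension of scalars need not be full, but it is always essentially surjective,
since $\sigma_*R[P]=R'[P]$. This property concerns only the isomorphism classes of
objects. Together with one non-vanishing condition it nevertheless characterizes the
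functors $\sigma_*$.

\begin{theorem}\label{ess}
For a functor $F:\Pol(R)\to\Pol(R')$ the following are equivalent:
\begin{itemize}
\item[(a)] $F$ is essentially surjective and $F(T)\neq R'$;
\item[(b)] $F\cong\sigma_*$ for a ring homomorphism $\sigma:R\to R'$.
\end{itemize}
The homomorphism $\sigma$ is determined by $F$.
\end{theorem}

\begin{proof}
The uniqueness of $\sigma$ is seen on $\End(T)$, and (b) clearly implies (a).
Assume (a).

\step{1} We may assume that $F$ is normalized.

Some $A$ has $F(A)=R'$, and $R$ is a retract of $A$. So $F(R)=R'$. Some $R[P]$ has
$F(R[P])\cong T'$, and $P$ is not empty. A vertex of $P$ exhibits $T$ as a retract of
$R[P]$. So $F(T)$ is a polytopal retract of $T'$ different from $R'$, that is,
$F(T)\cong T'$.

From now on $\mm$ is an arbitrary maximal ideal of $R'$, $k=R'/\mm$, and
$\bar F=k\otimes_{R'}F$. We also write $\eta(a)$ for the class of $\eta(a)$ in
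$\bar F(A)$.

\step{2} If $F(R[P])\cong V'_c$ for some $c\ge1$, then $P$ is a segment.

By Step 1 we have $\dim P\ge1$. Let $E$ be an edge of $P$, and let
$\pi:R[P]\to R[E]$ be the retraction that sends the lattice points outside $E$ to $0$.
By the Observation in Section 2, $\bar F(\pi)$ has rank at least $2$ in degree $1$.
By Lemma \ref{curve} it is injective. Now $\eta(x)\neq0$ in $\bar F(R[P])$ for every
$x\in\Lat_P$, by \eqref{eta} applied to the point that has the value $1$ on all of
$\Lat_P$. Hence $\pi(x)\ne0$ for all $x\in\Lat_P$, and $P=E$.

\step{3} We show that $F(V_n)\cong V'_n$ for all $n$.

Let $\cN$ be the set of $n\ge1$ such that $F(V_n)\cong V'_{c(n)}$ for some
$c(n)\ge1$. By Step 2 and essential surjectivity, $c$ maps $\cN$ onto the positive
integers. In particular, $\cN$ is infinite.

\medskip
\noindent\textbf{Claim.} If $m\in\cN$ and $h=X^aY^b$, then
$\bar F(\mu_h):\bar F(V_m)\to\bar F(V_{m+a+b})$ is injective.
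\medskip

For $h=X^a$ the image contains $\eta(X^{m+a})$ and $\eta(X^aY^m)$. The points
$u_{10}$ and $u_{11}$ show that these are linearly independent, and Lemma \ref{curve}
applies. The case $h=Y^b$ is symmetric. In general, choose $e\ge a$ with $m+e\in\cN$.
By the two special cases, $\bar F$ sends
$$
\mu_{Y^b}\circ\mu_{X^e}=\mu_{X^{e-a}}\circ\mu_h
$$
to an injective map. This proves the Claim.

Let $m<n$ be elements of $\cN$. In degree $1$ the image of $\bar F(\mu_{X^{n-m}})$ is
annihilated by the nonzero form $\bar F(u_{01})$. Hence $c(n)\ge c(m)+1$. If
$n\ge m+2$, then the image of $\bar F(\mu_{X^{n-m-1}Y})$ is annihilated by the two
independent forms $\bar F(u_{01})$ and $\bar F(u_{10})$, and so $c(n)\ge c(m)+2$.

Thus $c$ is an increasing bijection from $\cN$ to the positive integers, and
consecutive elements of $\cN$ differ by $1$. For the least element $n_0$ of $\cN$, the
space $\bar F(V_{n_0})_1$ has dimension $2$, which forces $n_0=1$ by the Observation.
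Therefore $\cN$ contains all $n\ge1$, and $c(n)=n$.

\step{4} The hypotheses of Proposition \ref{conic} hold for $F$.

The map $(F(u_{10}),F(u_{01})):F(V_1)_1\to(R')^2$ sends $\eta(X)$, $\eta(Y)$ and
$\eta(X+Y)$ to $(1,0)$, $(0,1)$ and $(1,1)$. It is a surjection between free modules of
rank $2$, hence bijective. So $\eta(X+Y)=\eta(X)+\eta(Y)$, and $F$ is additive by
\eqref{eta}. We also see that $\theta_{V_1}$ is surjective.

Let $n\ge2$. By Step 3, the images of $\bar F(V_{n-1})_1$ under $\bar F(\mu_X)$ and
$\bar F(\mu_Y)$ are hyperplanes in $\bar F(V_n)_1$. They must be the kernels of
$\bar F(u_{01})$ and $\bar F(u_{10})$. So they are different, and they span
$\bar F(V_n)_1$. By induction $k\otimes\theta_{V_n}$ is surjective. Since $\mm$ is
arbitrary, $\theta_{V_n}$ is surjective. The condition on the fibers of $F(V_2)$ holds
by Step 3.

These hypotheses pass to $\bar F$. Applying Proposition \ref{conic} to $F$ and to
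$\bar F$, we find for every $A$ that $J_A\subset I_A$ and that $k\otimes\theta_A$ is
injective in degree $1$.

\step{5} Call $A$ \emph{good} if $\theta_A$ is surjective and $J_A=I_A$. We must show
that every $A$ is good. Define the \emph{size} of a polytope $P$ as the pair
$(\#\Lat_P,\dim P)$, and order sizes lexicographically. The size of $P$ can be read off
from any fiber of $R'[P]$.

Suppose that $A=R[P]$ and $F(A)\cong R'[Q]$. By Step 4 we have $\#\Lat_P\le\#\Lat_Q$.
If these numbers are equal, then $\theta_A$ is surjective on every fiber, hence
surjective. As $J_A\subset I_A$, we then get a surjection $F(A)\to A'$, whence
$\dim P\le\dim Q$. If the dimensions are equal too, then on each fiber this is a
surjection between affine domains of the same dimension, so it is an isomorphism. To sum
up, the size of $P$ is at most that of $Q$, and in the case of equality $A$ is good.

We now prove that $R[Q]$ is good by induction on the size of $Q$. Choose $A=R[P]$ with
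$F(A)\cong R'[Q]$. Then $A$ is good: by the induction hypothesis if $P$ has smaller size
than $Q$, and by the preceding paragraph otherwise. Hence
$R'[P]\cong F(A)\cong R'[Q]$. Theorem \ref{known}(b), applied to a fiber, gives
$R[Q]\cong A$. Since $\theta$ is natural, $R[Q]$ is good.
\end{proof}

\begin{remark}
(a) A faithful functor satisfies $F(T)\ne R'$. So the faithful, essentially surjective
functors are the extensions of scalars along injective ring homomorphisms. Faithfulness
alone is not enough: the functor $A\mapsto\Sym(A_1)$ is faithful and fixes $T$, but it
is not an extension of scalars.

(b) The condition $F(T)\ne R'$ cannot be omitted from Theorem \ref{ess}, even if
$R=R'=k$ is a field. For $n\ge1$ let $U_n(A)\subset\bigwedge^{n+1}A_1$ be the span of
the images of the maps $\bigwedge^{n+1}f$, where $f:V_n\to A$. Let $M_n(A)$ be the
quotient of $U_n(A)$ by the subspace on which all the maps $\bigwedge^{n+1}g$,
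$g:A\to V_n$, vanish. Then $M_n$ is a functor, and $M_n(A)\ne0$ if and only if some
composite $V_n\to A\to V_n$ is bijective in degree $1$. Hence $M_n(A)=0$ for
$n\ge\dim A_1$. Moreover, $M_n(V_n)\cong k$, and $M_n(V_m)=0$ for $m>n$ by Lemma
\ref{curve}. Enumerate all lattice polytopes as $P_1,P_2,\dots$ and put
$$
F(A)=\bigotimes_{n\ge1}\bigl(\Sym(M_n(A))\mathbin{\#}k[P_n]\bigr),
$$
where $\#$ is the Segre product. Almost all factors are equal to $k$, and the others
have the form $k[\Delta_r\times P_n]$. So $F$ is an endofunctor of $\Pol(k)$. It is
essentially surjective because $F(V_n)\cong k[P_n]$, and yet $F(T)=k$.
\end{remark}

\end{document}
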